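# Three loops per step: a short proof of the lower bounds for fixed VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draghici, Haase and Ryzhikov proved that fixed vector addition systems with states (VASS) express rudimentary arithmetic, and that some fixed VASS with five counters has a PSPACE-hard reachability problem. We derive both theorems from one construction, which consists of three loops and one further transition. Its soundness rests on one counting inequality, and it needs no zero-test gadget. The proof is self-contained and gives five counters in both theorems.

## 1. Known results and what is new

A *d-VASS* V is a finite automaton with an initial and a final state, whose transitions are labelled by vectors in ℤᵈ. A transition adds its label to d counters, which must stay nonnegative. Let Z(V) be the set of v ∈ ℕᵈ such that V has a run from its initial state with counters v to its final state with all counters zero.

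A relation R ⊆ ℕᵉ *reduces arithmetically* to Z(V) if there is a fixed polynomial map P: ℕᵉ → ℕᵈ with R = P⁻¹(Z(V)).

The following are the two main theorems of Draghici, Haase and Ryzhikov [1]. They state the first for counter programs, which are an equivalent notation for VASS.

**Theorem A** ([1, Theorem 1]). *For every first-order formula Φ over the ternary relations + and ×, the relation*

$$L_\Phi=\{(N,n_1,\dots,n_e):\ n_1,\dots,n_e\le N\ \text{ and }\ \langle\{0,\dots,N\},+,\times\rangle\models\Phi(n_1,\dots,n_e)\}$$

*reduces arithmetically to Z(V) for some VASS V.*

**Theorem B** ([1, Theorem 2]). *There is a 5-VASS V such that membership in Z(V), for vectors written in binary, is PSPACE-hard.*

### Previous proofs

The simplest proofs I know of are those in [1], which treats the two theorems separately.

- Theorem A uses the zero-test gadget of [2]. On top of it come gadgets for copying, addition, multiplication, negated addition, negated multiplication and the two quantifiers, followed by a count of the zero tests. The dimension grows with Φ.
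- Theorem B simulates a universal Turing machine by a three-counter automaton with zero tests. It then invokes a variant of the quadratic-pair lemma of Czerwiński and Orlikowski [3], whose proof replaces each zero test by a gadget with six loops.

### What is new

The known zero-test gadget shifts tokens along a row of counters and then shifts them back. It computes nothing, so the arithmetic needs a separate layer of simulation.

Here **the shift does the arithmetic, and the shift back is the next instruction**. The same three loops perform multiplication, division and tests, and one inequality verifies all of them. This replaces both the three-counter automaton and the zero-test gadget. The construction applies to every linear-space computation, so the formula gadgets and the universal machine are also unnecessary. We prove the following.

**Theorem C.** *Suppose that R ⊆ ℕᵉ, written in binary, is accepted by a nondeterministic Turing machine in linear space. Then R reduces arithmetically to Z(V) for a 5-VASS V in which no transition increases the sum of the counters.*

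Theorems A and B each follow in a few lines. We obtain Theorem A with five counters for every Φ, and Theorem B with PSPACE-completeness. The contribution is the shorter proof, since these strengthenings could also be extracted from [3] and [7].

### Borrowed ideas

A budget counter that forces loops to run maximally comes from [2]. Shifting along a row of counters comes from [4, 5]. Losing one token per round against a quadratic budget comes from [3]. Writing a tape as two numbers is classical [6, 7], and evaluating rudimentary relations in linear space goes back to Myhill [8]. No result of these works is assumed below.

## 2. The construction

We write the two halves of a Turing tape as numbers. Pushing and popping digits are then instances of a single kind of rule.

A *register machine* has finitely many states, including an initial state s and a final state f. It has finitely many rules

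$$p\xrightarrow{\ \alpha u+a\ \mapsto\ \beta u+b\ }q\qquad(\alpha,a,\beta,b\in\mathbb N).$$

For all u, y ∈ ℕ, this rule allows the step

$$(p,\ \alpha u+a,\ y)\ \longrightarrow\ (q,\ y,\ \beta u+b).$$

Thus a step rewrites the first register and then swaps the two registers. The only rule leaving f is a loop labelled u ↦ 0.

The machine *accepts n* if it has a run from (s, n, 0) to (f, 0, 0). It accepts n *within T* if some such run has at most T steps and all its register values are at most T.

**Lemma 1.** *For every register machine there is a 5-VASS V, with no transition increasing the sum of the counters, such that the following holds. Let n ≤ T and*

$$v=\bigl(n,\ 4T-n,\ 0,\ 0,\ 2T(4T+1)\bigr).$$

*(a) If v ∈ Z(V), then the machine accepts n.*

*(b) If the machine accepts n within T, then v ∈ Z(V).*

**Proof.** Call the first four counters *piles*, their sum the *mass*, and the fifth counter *fuel*. With M = 4T, the vector v has mass M and fuel 1 + 2 + ⋯ + M. Piles 1 and 3 will hold the registers, and pile 2 will hold spare tokens.

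Replace each rule from p to q by a *round*. The round executes the following rows in order and then reverses the order of the four piles.

| | pile 1 | pile 2 | pile 3 | pile 4 | fuel |
|---|:-:|:-:|:-:|:-:|:-:|
| add any number of times | 0 | 0 | −1 | 1 | −1 |
| add any number of times | 0 | −1 | 1 | 0 | −1 |
| add any number of times | −α | β | α − β | 0 | −α |
| add once | −a | b | a − b − 1 | 0 | −a |

The reversal is only a renaming, recorded in the control state. Formally, V has two copies p⁺ and p⁻ of each state p. In p⁺ the piles are counters 1, 2, 3, 4, and in p⁻ they are counters 4, 3, 2, 1. The rule gives a path from p⁺ to q⁻ and a path from p⁻ to q⁺, each using the pile order of its source. Each path visits three fresh states, which carry the first three rows as self-loops. Its last edge carries the fourth row, and its other edges carry zero. The initial state is s⁺. A fresh final state is entered from f⁺ and f⁻ by zero transitions.

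No row has positive sum, so no transition increases the sum of the counters.

*One round.* Suppose a round starts with piles (x, r, y, z) of mass m, and takes its three loops i, j and u times. It lowers the mass by exactly 1.

Nonnegativity after the first two loops gives i ≤ y and j ≤ r. Pile 1 never gains tokens, so αu + a ≤ x. The fuel burnt is therefore

$$i+j+(\alpha u+a)\ \le\ y+r+x\ \le\ m. \tag{1}$$

Call the round *full* if it burns exactly m. By (1), this happens precisely when z = 0, i = y, j = r and x = αu + a. Put x′ = βu + b and r′ = r + x − x′ − 1. In a full round the piles evolve as

$$(x,r,y,0)\to(x,r,0,y)\to(x,0,r,y)\to(0,x',r',y)\xrightarrow{\text{reverse}}(y,r',x',0).$$

So on piles 1 and 3, a full round performs exactly the machine step (p, x, y) → (q, y, x′).

Conversely, given such a step, the full round can be executed from (x, r, y, 0) whenever r > x′ and the fuel is at least m. Only pile 3 needs checking. It stays at least r − βu ≥ r − x′ > 0 during the third loop, and it ends at r′ ≥ 0.

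*Proof of (a).* A run from v to zero lowers the mass from M to 0. It therefore has exactly M rounds, starting with masses M, M − 1, …, 1. It burns M + (M − 1) + ⋯ + 1 fuel in total, so by (1) every round is full. The rounds thus form a machine run from (s, n, 0) to (f, 0, 0).

*Proof of (b).* Extend the given run to exactly M steps by staying at (f, 0, 0), and follow it by full rounds. After t rounds the mass is M − t and the fuel is 1 + ⋯ + (M − t). It remains to check r > x′ for the next round.

- If t < T, then r = 4T − t − x − y > T ≥ x′.
- If T ≤ t < M, then x = y = x′ = 0 and r = M − t > 0.

After M rounds the state is a copy of f, and both mass and fuel are zero. ∎

## 3. Proof of Theorem C

The next lemma is the usual encoding of a tape by two numbers.

**Lemma 2.** *Suppose that S ⊆ ℕ, written in binary, is accepted in nondeterministic linear space. Then some register machine accepts exactly S and, for some fixed integer c ≥ 1, accepts each n ∈ S within (n + 2)ᶜ.*

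**Proof.** Take a one-tape linear-space Turing machine for S. Number its tape symbols 0, …, k − 1, with 0 the blank. The input 0 is written as the empty word. We use these rules:

| operation | rule |
|---|---|
| push the symbol b | u ↦ ku + b |
| pop the symbol a | ku + a ↦ u |
| remove the last bit a | 2u + a ↦ u |
| check that the value is zero | 0 ↦ 0 |
| check that the value is positive | u + 1 ↦ u + 1 |

The rule u ↦ u merely swaps the registers. By placing it after or before another rule, we can apply any of these operations to either register, x or y, in place.

The register y holds the scanned cell and the cells to its right, and x holds the cells to its left. Both are read in base k, with the cell nearest the head least significant. Popping from the value 0 correctly yields a blank.

Initially x = n and y = 0. While x is positive, remove its last bit and push the corresponding tape symbol onto y. When x is zero, the registers represent the initial tape.

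To perform a Turing step, first pop the scanned symbol from y. For a right move, push the written symbol onto x. For a left move, push it onto y, then pop a symbol from x and push that onto y. When the Turing machine accepts, go to f, whose rule clears both registers in two steps. This register machine accepts exactly S.

On input n the Turing machine uses h = O(log(n + 2)) cells, so the registers stay at most max(n, kʰ). A shortest accepting computation repeats no configuration, so it has O(k²ʰ) steps. Each costs O(1) register steps, and loading the input costs O(h). All these bounds are polynomial in n + 2. ∎

**Proof of Theorem C.** The polynomial (i + j)² + i is at least max(i, j). It is injective on ℕ², because the integer part of its square root is i + j. Iterating it gives an injective polynomial π: ℕᵉ → ℕ whose value is at least each of its arguments.

The set S = π(R) is accepted in nondeterministic linear space. On input n, guess a tuple with entries at most n, and check that π maps it to n and that it lies in R.

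Apply Lemma 2 to S, and then Lemma 1 with T = (n + 2)ᶜ. For n = π(n₁, …, nₑ) we obtain

$$(n_1,\dots,n_e)\in R\iff n\in S\iff\bigl(n,\ 4T-n,\ 0,\ 0,\ 2T(4T+1)\bigr)\in Z(V).$$

All five entries are fixed polynomials in n₁, …, nₑ with coefficients in ℕ. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Check that every nᵢ is at most N. Then evaluate Φ by nested loops, with one binary variable ranging over 0, …, N for each quantifier. Since Φ is fixed, this stores a constant number of integers of O(log(N + 2)) bits each. Hence $L_\Phi$ is decidable in linear space, and Theorem C applies. ∎

The same proof allows counting quantifiers, at the cost of one more binary variable for each.

**Proof of Theorem B.** Let L be a PSPACE-complete language of binary words, decidable in space O(|w|ᶜ) for some integer c ≥ 1. Let n(w) be the number with binary expansion

$$1^{|w|^c+1}\,0\,w.$$

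The map w ↦ n(w) is injective. Because of the padding, the set {n(w) : w ∈ L} is decidable in linear space. Theorem C gives a fixed 5-VASS V and a fixed polynomial map P with

$$w\in L\iff P(n(w))\in Z(V).$$

The binary representation of P(n(w)) is computable from w in polynomial time. So Z(V) is PSPACE-hard. ∎

For this V the problem is also in PSPACE. No counter ever exceeds the sum of the initial counters, so a run can be guessed step by step in linear space, and NPSPACE = PSPACE by Savitch's theorem.
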